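# One obstruction per prime for the cohomology of $\mathbb Z^n\rtimes G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adem and Pan proved that $H^k(L\rtimes G,\mathbb Z)\cong\bigoplus_{i+j=k}H^i(G,H^j(L,\mathbb Z))$ when the lattice $L$ splits into summands of rank at most two over each Sylow subgroup of the finite group $G$. We give a necessary and sufficient condition for this decomposition to hold with all coefficients: for each prime $p\le\operatorname{rank}L$, one explicit class in $\operatorname{Ext}^p_{\mathbb ZG}(L,\Lambda^pL)$ must vanish. The criterion gives new cases of the decomposition, including cases where no compatible action on the Koszul resolution exists. We also determine the optimal rank bound in the Adem–Pan theorem at each odd prime, and the finite groups for which the decomposition holds for every lattice.

## 1. Introduction

A *$G$-lattice* is a $\mathbb ZG$-module $L$ that is free of finite rank over $\mathbb Z$. Put $\Gamma=L\rtimes G$. We regard a $\mathbb ZG$-module $A$ as a $\Gamma$-module on which $L$ acts trivially. Then $H^j(L,A)=\operatorname{Hom}(\Lambda^jL,A)$. The question is when the Lyndon–Hochschild–Serre (LHS) spectral sequence collapses and
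$$H^k(\Gamma,A)\cong\bigoplus_{i+j=k}H^i(G,H^j(L,A))\qquad\text{for all }k. \tag{$*_A$}$$

### Previous results

Adem and Pan [AP] proved $(*_{\mathbb Z})$ for finite $G$ when $L$ is a sum of lattices of rank at most two over each Sylow subgroup. They constructed a *compatible action* on the Koszul resolution of $\mathbb Z$ over $\mathbb Z[L]$.

Adem, Ge, Pan and Petrosyan [AGPP] extended this method to permutation lattices, and to all lattices when $|G|$ is square-free. They conjectured $(*_{\mathbb Z})$ for all finite cyclic groups, and posed the general problem of finding conditions on $L$ that ensure collapse. Langer and Lück [LL] proved the conjecture for actions that are free outside the origin. They also showed that a compatible action exists exactly when the action lifts to the free metabelian group.

There are several known counterexamples.

- Totaro [T] found nonzero mod $p$ differentials for $G=(\mathbb Z/p)^2$.
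- Langer and Lück disproved the conjecture for $\mathbb Z/m$ whenever $4\mid m$.
- Petrosyan and Putrycz [PP] listed the counterexamples to the conjecture up to rank five, and found one for $\mathbb Z/9$ by computer.

The known general criterion is due to Charlap–Vasquez [CV] and Sah [S], and was developed by Petrosyan [Pn]. It says that collapse for all coefficient lattices is equivalent to the vanishing of an array of classes $v_r^t$, $2\le r\le t\le\operatorname{rank}L$, each defined only when earlier ones vanish. Petrov [Pv, Cor. 9.5] computed the first possible $p$-primary obstruction, in the setting of abelian varieties. Petrov and Skorobogatov [PS] gave an elementary proof for $p=2$.

We show that once this first obstruction vanishes, there are no others.

### The classes $w_p$

Let $p$ be a prime and $M$ a free abelian group. Write $S^jM$ for its symmetric powers. Since $x\mapsto x^p$ is additive modulo $p$,
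$$U(M)=\{(x,f)\in M\oplus S^pM:\ f\equiv x^p \bmod pS^pM\}$$
is a group. It lies in a natural exact sequence
$$0\to S^pM\xrightarrow{\,i\,}U(M)\to M\to0,\qquad i(f)=(0,pf). \tag{1}$$
Splicing (1) with the exact Koszul complex of weight $p$ gives
$$0\to\Lambda^pL\to\Lambda^{p-1}L\otimes S^1L\to\cdots\to\Lambda^1L\otimes S^{p-1}L\to U(L)\to L\to0. \tag{2}$$
Let
$$w_p(L)\in\operatorname{Ext}^p_{\mathbb ZG}(L,\Lambda^pL)=H^p(G,\operatorname{Hom}(L,\Lambda^pL))$$
be the class of (2). It is the homological form of Petrov's class. It is killed by $p$, because $x\mapsto(px,0)$ lifts multiplication by $p$ to $U(L)$. It vanishes for $p>\operatorname{rank}L$.

### New results

Let $C(L)$ be the normalized bar complex computing $H_*(L,\mathbb Z)$, with its natural $G$-action. We write $M[j]$ for $M$ placed in homological degree $j$, and $D(-)$ for the derived category.

**Theorem A.** *Let $G$ be finite, or more generally of type $FP_\infty$, and let $L$ be a $G$-lattice. The following are equivalent.*

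1. *$w_p(L)=0$ for every prime $p\le\operatorname{rank}L$.*
2. *$C(L)\cong\bigoplus_j\Lambda^jL[j]$ in $D(\mathbb ZG)$.*
3. *For every $\mathbb ZG$-module $A$, the LHS spectral sequence collapses at $E_2$, and $(*_A)$ holds naturally in $A$.*
4. *For every prime $p\le\operatorname{rank}L$, the identity class $\iota\in H^p(L,\Lambda^pL)=\operatorname{End}(\Lambda^pL)$ extends to $\Gamma$.*

*For finite $G$, these conditions are also equivalent to the existence of abstract isomorphisms $(*_A)$ for all $G$-lattices $A$.*

The new implication is $(1)\Rightarrow(2)$. Theorem 3.1 gives a $p$-local version for arbitrary groups. It shows that the value of a single differential, $d_p(\iota)$, controls all $p$-primary differentials and extension problems. For $A=\mathbb Z$ alone, condition (1) is sufficient but not necessary, as the rank three example in [PP, §4] shows.

**Theorem B.** *The conditions of Theorem A hold in each of the following cases.*

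*(a) $G$ is finite and, for each prime $p$ and a Sylow $p$-subgroup $G_p$, the $\mathbb Z_{(p)}G_p$-module $L\otimes\mathbb Z_{(p)}$ is a direct sum of lattices $M$, each of one of these types:*

- *(i) $\operatorname{rank}M\le\max(2,\,2p-3)$;*
- *(ii) $M=F^{\rm ab}\otimes\mathbb Z_{(p)}$ for an action of $G_p$ on a free group $F$;*
- *(iii) $p$ is odd, and $G_p$ acts on $M$ through a composite $G_p\to\mathbb Z/p^{a+1}\twoheadrightarrow\mathbb Z/p^a$.*

*(b) $G$ is a finite $2$-group, and its action lifts to the free nilpotent group of class two with abelianization $L$. For finite $2$-groups this condition is also necessary.*

*(c) $G$ is of type $FP_\infty$, and $L/pL$ is a summand of a finite-dimensional permutation $\mathbb F_pG$-module for each $p\le\operatorname{rank}L$. An example is a principal congruence subgroup of $GL_n(\mathbb Z)$, acting on $\mathbb Z^n$, whose level is divisible by all primes $p\le n$.*

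Types (i) and (ii) can also be obtained from [AP, AGPP, LL]. Type (iii) places no restriction on the $\mathbb Z/p^a$-lattice $M$. It proves the conjecture of [AGPP] for every non-faithful lattice $L$ over a cyclic group $G$ of odd prime power order, and also for the faithful lattice $L\oplus\mathbb ZG$. Compatible actions need not exist in this case, even $p$-locally (Proposition 5.2).

The last two theorems concern trivial integral coefficients.

**Theorem C.** *A finite group $G$ satisfies $(*_{\mathbb Z})$ for every $G$-lattice if and only if $|G|$ is square-free. Explicitly, suppose $p^2$ divides $|G|$, and let $J$ be the kernel of the augmentation $\mathbb ZG\to\mathbb Z/p$. Then $(*_{\mathbb Z})$ fails for $L=J\oplus\Lambda^{|G|}J$. If $G$ is a $p$-group, it fails for $L=J$.*

The "if" direction is [AGPP, Cor. 4.2]. The converse includes the groups $\mathbb Z/p^2$ with $p\ge5$, which the earlier counterexamples do not cover.

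**Theorem D.** *For each odd prime $p$, there is a faithful $(\mathbb Z/p)^2$-lattice of rank $2p-2$ for which $(*_{\mathbb Z})$ fails.*

Thus the bound in (i) is optimal at every odd prime. At $p=2$ it is optimal by [PP, §4]. For $p=3$, Theorem D gives a four-dimensional crystallographic counterexample with holonomy of odd order.

The main idea is to read the vanishing of $w_p$ as the existence of an equivariant lift of Frobenius on a simplicial symmetric algebra. The Artin–Hasse exponential then identifies this algebra, up to homotopy, with the chain algebra of $L$. The comparison of group rings with symmetric algebras goes back to Dold and Puppe [DP]. See [BMT, Z] for related questions of functoriality.

## 2. The class $w_p$ as the first obstruction

This section recovers Petrov's description of the first obstruction in the form we need. We use the Dold–Kan correspondence [W, Ch. 8] and regard simplicial modules as complexes through the normalization functor $\mathrm N$. Fix a prime $p$, put $R=\mathbb Z_{(p)}$, and write $M_R=M\otimes R$.

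Let $BL$ be the nerve of $L$. It is a simplicial $\mathbb ZG$-module with $(BL)_n=L^n$ and $\mathrm N(BL)=L[1]$. We have $C(L)=\mathrm N\mathbb Z[BL]$. Since $EG\times_GBL$ is a $K(\Gamma,1)$,
$$H^k(\Gamma,A)=\operatorname{Hom}_{D(\mathbb ZG)}(C(L),A[k]). \tag{3}$$
From $E_2$ on, the LHS spectral sequence is the one defined by the truncations $\tau_{\le m}C(L)$.

Choose a weak equivalence $P\to BL$ of simplicial $\mathbb ZG$-modules such that $\mathrm NP$ is a projective resolution of $L$, shifted up by one. After forgetting $G$, this map is a simplicial homotopy equivalence. Hence any functor from free abelian groups to abelian groups, applied degreewise, takes it to a $G$-equivariant map that is a weak equivalence. In particular $\mathbb Z[P]\cong C(L)$ in $D(\mathbb ZG)$.

Let $I\subset\mathbb Z[P]$ be the augmentation ideal. Each $P_n$ is free abelian, so $x\mapsto[x]-1$ induces isomorphisms $S^jP\cong I^j/I^{j+1}$.

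**Lemma 2.1.** *The graded rings $\pi_*\mathbb Z[P]$ and $\pi_*S(P)$ are both the exterior algebra on $\pi_1=L$, and $S^jP\cong\Lambda^jL[j]$ in $D(\mathbb ZG)$. The quotient map identifies $\mathbb Z[P]/I^{m+1}$ with $\tau_{\le m}C(L)$.*

*Proof.* For the first assertion, replace $P$ by $BL$. The two simplicial rings become the bar constructions of the augmented algebras $\mathbb Z[L]$ and $S(L)$. Their homotopy rings are $\operatorname{Tor}^{\mathbb Z[L]}(\mathbb Z,\mathbb Z)$ and $\operatorname{Tor}^{S(L)}(\mathbb Z,\mathbb Z)$. Both are exterior on $L$ in degree one, and in the second the generators have weight one.

The last assertion is clear for $m=0$. For $m>0$, use induction and the exact sequence
$$0\to S^mP\to\mathbb Z[P]/I^{m+1}\to\mathbb Z[P]/I^m\to0.$$
The middle term has the required homotopy below degree $m$, has none above degree $m$, and has $\pi_m=\pi_mS^mP$. A product of classes $x_1,\dots,x_m\in L=\pi_1I$ is represented in $I^m$, and maps to $x_1\wedge\dots\wedge x_m\in\pi_mS^mP$. So the quotient map is also an isomorphism on $\pi_m$. ∎

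For a simplicial $\mathbb ZG$-module $Y$ that is degreewise free over $\mathbb Z$, the sequence (1) gives a natural connecting morphism
$$\omega(Y):Y\to (S^pY)[1].$$

**Lemma 2.2.** *Under $P\cong L[1]$ and $S^pP\cong\Lambda^pL[p]$, we have $\omega(P)=\pm w_p(L)$.*

*Proof.* Replace $P$ by $BL$. The complex $\mathrm NS^p(BL)$ is the weight $p$ part of the normalized bar complex of $S(L)$. That bar complex has terms $(S^{>0}L)^{\otimes k}$ and differential
$$\partial[a_1|\cdots|a_k]=\sum_{r=1}^{k-1}(-1)^r[a_1|\cdots|a_ra_{r+1}|\cdots|a_k].$$
By (1), the complex $\mathrm NU(BL)$ is obtained from $\mathrm NS^p(BL)$ by enlarging the degree one term $S^pL$ to $U(L)$.

For $2\le k\le p$, map $\Lambda^{k-1}L\otimes S^{p-k+1}L$ to degree $k$ of this complex by
$$x_1\wedge\dots\wedge x_{k-1}\otimes f\longmapsto\sum_\sigma\operatorname{sgn}(\sigma)\,[x_{\sigma(1)}|\cdots|x_{\sigma(k-1)}|f].$$
In degree one use the identity of $U(L)$. When $\partial$ is applied, the terms that multiply two of the $x$'s cancel in pairs. The remaining terms give the Koszul differential, up to sign.

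After adjusting signs, we obtain a chain map from the $p$ middle terms of (2), placed in degrees $p,\dots,1$, to $\mathrm NU(BL)$. It commutes with the projections to $L[1]$. On the top homology $\Lambda^pL$ it is, up to sign, full antisymmetrization. This is the shuffle product that identifies $\Lambda^pL$ with $\pi_pS^p(BL)$. The two extension classes therefore agree up to sign. ∎

Let $\delta$ be the connecting morphism of
$$0\to S^pP_R\to R[P]/I^{p+1}\to R[P]/I^p\to0. \tag{4}$$

**Lemma 2.3.** *There is a simplicial $RG$-linear map $\ell:P_R\to R[P]/I^p$ with $\delta\circ\ell=\pm w_p(L)_R$.*

*Proof.* For $x\in P$, put
$$\ell(x)=\sum_{k=1}^{p-1}\frac{(-1)^{k-1}}{k}([x]-1)^k.$$
Modulo $I^p$ this is $\log[x]$, so it is additive, and we extend it $R$-linearly.

For $(x,f)\in U(P)$, regard $f$ as an element of $I^p/I^{p+1}$ and put
$$\lambda(x,f)=\log[x]-(-1)^{p-1}f/p\ \in\ \mathbb Q[P]/I^{p+1}.$$
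This is additive. It equals the sum defining $\ell(x)$ plus $(-1)^{p-1}(x^p-f)/p$, so it lies in $R[P]/I^{p+1}$. Moreover $\lambda(i(f))=(-1)^pf$. Thus $((-1)^p,\lambda,\ell)$ is a map from the localized sequence (1) for $P$ to the sequence (4). Now apply Lemma 2.2. ∎

## 3. The criterion

The following is the classical Dieudonné–Dwork integrality argument for the Artin–Hasse exponential.

**Lemma 3.1.** *Let $M$ be a free $R$-module, and let $\varphi:M\to S^pM$ be linear with $\varphi(x)\equiv x^p\pmod p$. Extend $\varphi$ to an algebra endomorphism of $S(M)$. Then*
$$\theta(x)=\exp\Big(\sum_{k\ge0}\frac{\varphi^k(x)}{p^k}\Big)=1+x+\cdots$$
*lies in $\widehat S(M)=\prod_jS^jM$, and $\theta(x+y)=\theta(x)\theta(y)$.*

*Proof.* The series is defined in $\prod_jS^j(M\otimes\mathbb Q)$, since $\varphi$ multiplies degrees by $p$. The exponent is additive in $x$, which gives the last assertion.

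Write $u=\theta(x)=\sum u_n$, with $u_n$ of degree $n$. Comparing logarithms gives
$$u^p=\exp(px)\,\varphi(u).$$
We have $\exp(px)\in1+p\widehat S(M)$, because $p^n/n!\in pR$ for $n\ge1$, including when $p=2$. Also $\varphi(a)\equiv a^p\pmod p$ for all $a\in S(M)$.

Let $n\ge1$. Suppose $u_0=1,\dots,u_{n-1}$ are integral, and let $v$ be their sum. Taking components of degree $n$ gives
$$pu_n=\big(\exp(px)\varphi(v)-v^p\big)_n\in pS^nM.$$
Hence $u_n$ is integral. ∎

**Theorem 3.1.** *Let $G$ be any group, $L$ a $G$-lattice, and $R=\mathbb Z_{(p)}$. The following are equivalent.*

*(a) $w_p(L)_R=0$ in $\operatorname{Ext}^p_{RG}(L_R,\Lambda^pL_R)$.*

*(b) $C(L)_R\cong\bigoplus_j\Lambda^jL_R[j]$ in $D(RG)$.*

*(c) For every $RG$-module $A$, the LHS spectral sequence collapses at $E_2$, and $(*_A)$ holds naturally in $A$.*

*(d) The identity class $\iota\in H^p(L,\Lambda^pL_R)$ extends to $\Gamma$. Equivalently, $d_p(\iota)=0$.*

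*(e) Some morphism $L_R[1]\to C(L)_R$ in $D(RG)$ induces the identity on $H_1$.*

*Proof.* We first check that the two forms of (d) agree, by Lieberman's argument (see [S]). Multiplication by an integer $m$ on $L$ acts on row $j$ of the spectral sequence by $m^j$. Taking $m$ to be a primitive root modulo $p$ shows that $d_r=0$ for $2\le r<p$. Differentials into the bottom row vanish because the extension splits. Thus $d_p$ is the only differential that can be nonzero on $\iota$.

**(a) ⇒ (b).** By Lemma 2.2, the degreewise surjection $\mathrm NU(P)_R\to\mathrm NP_R$ has a section in $D(RG)$. Since $\mathrm NP_R$ is a bounded below complex of projectives, this section is represented by a chain map that is a section up to homotopy. Lift the homotopy degreewise and subtract its boundary. The result is a strict section.

By Dold–Kan, we obtain a simplicial $RG$-linear section $x\mapsto(x,\varphi(x))$ of $U(P)_R\to P_R$. Thus
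$$\varphi:P_R\to S^pP_R,\qquad\varphi(x)\equiv x^p\pmod p,$$
commutes with $G$ and with all simplicial operators.

Apply Lemma 3.1 in each simplicial degree. The formula for $\theta$ is natural in the pair $(M,\varphi)$, so it defines a $G$-equivariant homomorphism of simplicial rings
$$\Theta:R[P]\to\widehat S(P_R),\qquad[x]\mapsto\theta(x).$$

Homotopy groups commute with products, and $S^jP_R$ has homotopy only in degree $j$. Hence the ring map $S(P_R)\to\widehat S(P_R)$ is a weak equivalence. By Lemma 2.1, $\Theta_*$ is therefore a ring homomorphism between two copies of the exterior algebra on $L_R$.

The weight one component of $\Theta$ is $[x]\mapsto x$, which induces the identity on $\pi_1=L_R$. So $\Theta_*$ is an isomorphism in all degrees. We conclude that
$$C(L)_R\cong R[P]\cong\widehat S(P_R)\cong\bigoplus_jS^jP_R\cong\bigoplus_j\Lambda^jL_R[j].$$

**(b) ⇒ (c) ⇒ (d).** The first implication follows from (3), since isomorphisms in the derived category respect truncations. The second holds because $\iota$ is $G$-invariant.

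**(d) ⇒ (a).** By (3), an extension of $\iota$ is a morphism $C(L)_R\to\Lambda^pL_R[p]$ inducing the identity on $H_p$. It factors through $\tau_{\le p}C(L)_R=R[P]/I^{p+1}$. It therefore gives a retraction, in $D(RG)$, of the inclusion in (4). So $\delta=0$, and Lemma 2.3 gives (a).

**(b) ⇔ (e).** Clearly (b) implies (e). Conversely, represent a morphism as in (e) by a simplicial $RG$-linear map $P_R\to R[P]$. Its multiplicative extension $S(P_R)\to R[P]$ is a weak equivalence by Lemma 2.1. ∎

**Lemma 3.2.** *Let $G$ be finite and $A$ a $G$-lattice. If $(*_A)$ holds as an abstract isomorphism, then the LHS spectral sequence for $A$ collapses at $E_2$.*

*Proof.* The groups $E_2^{i,j}$ are finite for $i>0$ and torsion-free for $i=0$. So the torsion subgroup of $H^k(\Gamma,A)$ has order $\prod_{i>0}|E_\infty^{i,k-i}|$. A nonzero differential into total degree $k$ would make this smaller than $\prod_{i>0}|E_2^{i,k-i}|$. The latter is the order of the torsion subgroup on the right of $(*_A)$. ∎

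**Proof of Theorem A.** The implications $(2)\Rightarrow(3)\Rightarrow(4)$ follow as in Theorem 3.1.

Since $G$ is of type $FP_\infty$, every $G$-lattice $M$ has a resolution by finitely generated projectives. Consequently, for a complex $X$ with bounded homology,
$$\operatorname{Hom}_{D(\mathbb ZG)}(M[j],X)\otimes R=\operatorname{Hom}_{D(RG)}(M_R[j],X_R). \tag{5}$$
As $w_p(L)$ is killed by $p$, it vanishes exactly when $w_p(L)_R$ does. Theorem 3.1 now gives $(4)\Rightarrow(1)$.

Assume (1). Then $w_p(L)=0$ for all primes $p$. Fix $j$, and consider the integers $m$ such that some morphism $\Lambda^jL[j]\to C(L)$ induces multiplication by $m$ on $H_j$. They form an ideal. By Theorem 3.1 and (5), this ideal is contained in no ideal $(p)$, so it contains $1$. Summing the resulting morphisms over $j$ proves (2).

The last sentence of the theorem follows from Lemma 3.2 with $A=\Lambda^pL$. ∎

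## 4. Proof of Theorem B

The definition of $w_p$ also makes sense for lattices over $R$, and it commutes with localization and with pullback along group homomorphisms. For an equivariant map $f:L\to L'$, naturality of (2) gives
$$w_p(L')\circ f=\Lambda^pf\circ w_p(L).$$
Hence $w_p$ vanishes on a direct sum exactly when it vanishes on each summand. For finite $G$, the transfer shows that $w_p(L)=0$ exactly when $w_p(L_R)$ vanishes on a Sylow $p$-subgroup.

We also use the description of $w_p$ as a Bockstein, as in [Pv]. Put $V=L/pL$. Compose the Frobenius map $V\to S^pV$, $v\mapsto v^p$, with the Koszul class $S^pV\to\Lambda^pV[p-1]$ to obtain
$$\alpha(V)\in\operatorname{Ext}^{p-1}_{\mathbb F_pG}(V,\Lambda^pV)=H^{p-1}(G,\operatorname{Hom}(V,\Lambda^pV)).$$
The sequence (1) is the pullback of $0\to S^pL\xrightarrow{p}S^pL\to S^pV\to0$ along Frobenius. The Koszul complex consists of lattices, so its class commutes with Bocksteins. Thus $w_p(L)$ is, up to sign, the composite
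$$L\to V\xrightarrow{\alpha(V)}\Lambda^pV[p-1]\xrightarrow{\ \beta\ }\Lambda^pL[p]. \tag{6}$$

**Part (a).** It suffices to show that $w_p(M)=0$ for each of the three types.

*Type (ii).* The reduced bar complex of the free group $F$ is isomorphic to $F^{\rm ab}[1]$ in the derived category. So the map $F\to F^{\rm ab}$ provides condition (e) of Theorem 3.1. (Compare the treatment of Jacobians in [PS].)

*Type (i), $p=2$.* The lattice $M$ is the localization of a $G_2$-lattice of rank at most two. Every finite $2$-subgroup of $GL_1(\mathbb Z)$ or $GL_2(\mathbb Z)$ is conjugate into the group of signed permutation matrices. That group acts on the free group by permuting and inverting the generators. So $M$ is of type (ii).

*Type (i), $p$ odd.* A faithful rational representation of $\mathbb Z/p^2$ has dimension at least $p(p-1)$. One of $(\mathbb Z/p)^2$ has dimension at least $2p-2$. Hence $G_p$ acts on $M$ through a group of order at most $p$.

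Every $R[\mathbb Z/p]$-lattice is a direct sum of copies of $R$, the group ring, and its augmentation ideal (see [AGPP, §3]). These are the first homology groups of a circle, a wedge of $p$ circles, and the graph with two vertices joined by $p$ edges. Each action fixes a vertex, so each summand is of type (ii).

*Type (iii).* Put $Q=\mathbb Z/p^a$ and $\widetilde Q=\mathbb Z/p^{a+1}$. We claim that inflation $H^i(Q,W)\to H^i(\widetilde Q,W)$ is zero for every $\mathbb F_pQ$-module $W$ and every $i\ge2$.

In any extension of $Q$ by $W$, a lift of a generator of $Q$ has order dividing $p^{a+1}$. So the extension splits after pullback to $\widetilde Q$, which proves the claim for $i=2$. For $i>2$, embed $W$ in a coinduced $\mathbb F_pQ$-module, with cokernel $W'$. The connecting map $H^{i-1}(Q,W')\to H^i(Q,W)$ is onto and commutes with inflation. The claim follows by induction.

Since $p-1\ge2$, the class $\alpha(M/pM)$ vanishes over $\widetilde Q$, and hence over $G_p$. By (6), $w_p(M)=0$.

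**Part (b).** For a finite $2$-group, $w_p(L)=0$ for odd $p$. By Theorem A, its conditions hold exactly when $\iota\in H^2(L,\Lambda^2L)$ extends to $\Gamma$. Up to sign, $\iota$ classifies the central extension $\Lambda^2L\to\mathcal N\to L$, where $\mathcal N$ is free nilpotent of class two.

If the action lifts to $\mathcal N$, then the class of $\mathcal N\rtimes G$ extends $\pm\iota$. Conversely, take a class extending $\iota$ and subtract the inflation of its restriction to $G$. The corresponding extension of $\Gamma$ contains $\mathcal N$ as a normal subgroup and splits over $G$. Conjugation then gives the required action on $\mathcal N$.

**Part (c).** Suppose $G$ permutes a basis of $V$. The map $e\mapsto e\otimes e^{p-1}$ on basis vectors lifts Frobenius equivariantly to $V\otimes S^{p-1}V$, so $\alpha(V)=0$. (For $p=2$ this is observed in [PS].) By naturality, $\alpha$ also vanishes on summands of $V$. Now apply (6). Congruence subgroups are of type $FP_\infty$ by [B, VIII.9]. ∎

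## 5. Proof of Theorem C

In this section a bar denotes reduction modulo $p$, and $\mathbb H^*$ denotes hypercohomology. Assume that $p^2$ divides $|G|$, and let $J=\ker(\mathbb ZG\to\mathbb Z/p)$.

**Proposition 5.1.** *The map $H^0(G,\bar J)\to H^p(G,\Lambda^p\bar J)$ induced by $w_p(J)$ is nonzero.*

*Proof.* Let $X$ be the simplicial module corresponding to the complex
$$\mathbb Zf\oplus\mathbb ZG\longrightarrow\mathbb Zu,\qquad f\mapsto pu,\quad g\mapsto u,$$
in degrees $1$ and $0$, where $G$ fixes $f$ and $u$. The differential is onto, with kernel isomorphic to $J$. So there is a weak equivalence $BJ\to X$, and $\omega(X)=\pm w_p(J)$ by Lemma 2.2.

Let $X^0\subset X$ correspond to the subcomplex $\mathbb Zf\to\mathbb Zu$. Then $G$ acts trivially on $X^0$, and $X/X^0=B(\mathbb ZG)$.

The invariant cycles $f$ and $u^p$ define classes
$$y\in\mathbb H^{-1}(G,\bar X^0),\qquad z\in\mathbb H^0(G,S^p\bar X^0).$$
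We may take the faces of $f$ to be $d_0f=pu$ and $d_1f=0$. Its lift $(f,f^p)\in U(X^0_1)$ then has boundary
$$(pu,p^pu^p)=p\,(u,u^p)+i\big((p^{p-1}-1)u^p\big).$$
So the reduction of $\omega(X^0)$ sends $y$ to $-z$. By naturality of $\omega$, it suffices to show that $z$ has nonzero image in
$$\mathbb H^0(G,S^p\bar X)=H^p(G,\Lambda^p\bar J).$$

Suppose this image is zero. All the normalized complexes involved are bounded, so we may pass to Tate hypercohomology $\widehat{\mathbb H}^*$. There $z$ is the boundary of a class $c\in\widehat{\mathbb H}^{-1}(G,Y)$, where $Y=S^p\bar X/S^p\bar X^0$.

The simplicial module $Y$ has a finite filtration with quotients
$$S^{p-k}\bar X^0\otimes S^k\big(B(\mathbb F_pG)\big)\ \cong\ S^{p-k}\bar X^0\otimes\Lambda^k(\mathbb F_pG)[k],\qquad1\le k\le p,$$
where the isomorphism is in the derived category and $k=p$ is the top quotient.

The module $\Lambda^k(\mathbb F_pG)$ is a sum of modules induced from stabilizers of $k$-element subsets of $G$. Such a stabilizer acts freely on the subset, so its order divides $k$. For $k<p$, the module is therefore projective. Hence $Y\to\Lambda^p(\mathbb F_pG)[p]$ is an isomorphism on the Tate hypercohomology of every subgroup of $G$. By Shapiro's lemma, $c$ is a sum of transfers from subgroups of order dividing $p$.

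The same is then true of $z$, and of its image under
$$S^p\bar X^0\to\pi_0S^p\bar X^0=\mathbb F_pu^p.$$
That image is $1\in\widehat H^0(G,\mathbb F_p)=\mathbb F_p$. But a subgroup of order dividing $p$ has index divisible by $p$, so its transfer into $\widehat H^0(G,\mathbb F_p)$ is zero. This is a contradiction. ∎

**Proof of Theorem C.** The square-free case is [AGPP, Cor. 4.2]. For the converse, let $L$ be either lattice in the statement, and let $n$ be its rank. Then $J$ is a summand of $L$, and $G$ acts trivially on $\Lambda^n\bar L$. Suppose $(*_{\mathbb Z})$ holds.

For a coefficient lattice $A$, the Bockstein sequence gives
$$\dim H^k(-,\bar A)=\dim H^k(-,A)/p+\dim\ker\big(p\text{ on }H^{k+1}(-,A)\big).$$
Apply this to $\Gamma$ with coefficients $\mathbb Z$, and to $G$ with coefficients $H^j(L,\mathbb Z)$. It follows that the two sides of $(*_{\mathbb F_p})$ have the same dimension. Hence the mod $p$ LHS spectral sequence collapses. This is the hypercohomology spectral sequence of $G$ with coefficients in $\operatorname{Hom}(C(L),\mathbb F_p)$.

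The inclusion of the top homology is a morphism $\mathbb F_p[n]\to\bar C(L)$ in $D(\mathbb F_pG)$. The Alexander–Whitney cap product is equivariant. So Poincaré duality for the torus gives
$$\operatorname{Hom}(C(L),\mathbb F_p)[n]\cong\bar C(L)\qquad\text{in }D(\mathbb F_pG).$$
The hypercohomology spectral sequence of $\bar C(L)$ therefore collapses, and so does that of its retract $\bar C(J)$.

Consequently $\mathbb H^*(G,\bar C(J))\to\mathbb H^*(G,\tau_{\le p-1}\bar C(J))$ is onto. This map factors through $\mathbb H^*(G,\tau_{\le p}\bar C(J))$. Truncation commutes with reduction here, since $H_*(J,\mathbb Z)$ is torsion-free. So the reduction of the connecting morphism $\delta$ of (4), formed for $J$, induces zero on hypercohomology. By Lemma 2.3, so does the reduction of $w_p(J)$. This contradicts Proposition 5.1. ∎

The same lattice shows that Theorem A goes beyond the method of compatible actions.

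**Proposition 5.2.** *Let $p$ be odd, and let $J$ be the lattice above for $\mathbb Z/p^2$, regarded as a lattice over $\mathbb Z/p^3$. Then $J\rtimes\mathbb Z/p^3$ satisfies $(*_A)$ for all $A$. However, $\mathbb Z/p^3$ has no compatible action on the Koszul resolution $\mathcal K$ of $R$ over $R[J]$.*

Here a compatible action is an action by augmentation-preserving chain maps that is semilinear over $R[J]$.

*Proof.* The first assertion is Theorem B(a)(iii).

Suppose a compatible action exists, and let $I\subset R[J]$ be the augmentation ideal. The subgroup of order $p$ acts $R[J]$-linearly on $\mathcal K_j$, and trivially on $\mathcal K_j/I\mathcal K_j=H_j(J,R)$. The groups $I^k/I^{k+1}$ are torsion-free and $\bigcap I^k=0$. So a matrix of finite order that is congruent to the identity modulo $I$ is the identity. The action therefore factors through $\mathbb Z/p^2$.

Then $\mathcal K$ is a resolution of $R$ by $R[J\rtimes\mathbb Z/p^2]$-modules that are free over $R[J]$. Hence $C(J)_R\cong\mathcal K/I\mathcal K$ in $D(R[\mathbb Z/p^2])$. This complex has zero differential, so $w_p(J)=0$ over $\mathbb Z/p^2$ by Theorem 3.1. This contradicts Proposition 5.1. ∎

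## 6. Proof of Theorem D

Let $p$ be odd, $G=\langle g_1\rangle\times\langle g_2\rangle=(\mathbb Z/p)^2$, and $\zeta$ a primitive $p$-th root of unity. Put $\pi=\zeta-1$. Let $A_i$ be $\mathbb Z[\zeta]$, with $g_i$ acting by $\zeta$ and the other generator acting trivially. Define
$$L^\vee=\{(a,b)\in A_1\oplus A_2:\ a\equiv b\bmod\pi\},\qquad L=\operatorname{Hom}(L^\vee,\mathbb Z).$$
Then $L$ is faithful of rank $2p-2$, and $H^j(L,\mathbb Z)=\Lambda^jL^\vee$. We compare the two sides of $(*_{\mathbb Z})$ by the Borel–Quillen localization method.

Let $a_1,a_2\in H^1(G,\mathbb F_p)$ be dual to $g_1,g_2$, with integral Bocksteins $\xi_1,\xi_2$. Then
$$H^*(G,\mathbb F_p)=\mathbb F_p[\xi_1,\xi_2]\otimes\Lambda(a_1,a_2).$$
For a finitely generated $\mathbb ZG$-module $M$, let $h(M)$ be the localization of $H^*(G,M)$ at the prime ideal $(p)\subset\mathbb Z[\xi_1,\xi_2]$. Since $p\xi_1$ acts as zero and $\xi_1$ is inverted, $h(M)$ is a vector space over $\mathbb F_p(\xi_1,\xi_2)$. Its dimension $r(M)$ is finite by finite generation of group cohomology. Short exact sequences of modules give exact triangles of these vector spaces.

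**Step 1: $r(\mathbb Z)=r(A_i)=2$.** We have $r(\mathbb F_p)=4$. For a lattice $M$, the Bockstein sequence gives $r(M/pM)=2r(M)$. So $r(\mathbb Z)=2$.

If $H$ is a proper subgroup, some linear form in $\xi_1,\xi_2$ that is nonzero modulo $p$ restricts to zero on $H$. Hence $h(\mathbb Z[G/H])=0$. Since $A_i\cong\mathbb Z[G/H_i]/\mathbb Z$, where $H_i$ is the kernel of the action, $r(A_i)=2$.

**Step 2: $r(L^\vee)\ge2$.** Consider the exact sequence
$$0\to L^\vee\to A_1\oplus A_2\to\mathbb F_p\to0.$$
Since $p$ is odd, $A_i/\pi^2A_i$ is an $\mathbb F_pG$-module. It is an extension of $\mathbb F_p$ by $\mathbb F_p$ with class $\pm a_i$. So the image of $h(A_i)\to h(\mathbb F_p)$ is annihilated by $a_i$, and hence lies in $a_ih(\mathbb F_p)$.

The ideal $(a_1,a_2)$ of $h(\mathbb F_p)$ has dimension three. Thus $h(A_1\oplus A_2)\to h(\mathbb F_p)$ is a map of rank at most three between four-dimensional spaces. Its kernel and cokernel are both nonzero, which gives $r(L^\vee)\ge2$.

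**Step 3: $r(M)\ge1$ for every lattice $M$ of rank prime to $p$.** Otherwise $h(\bar M)=0$, where $\bar M=M/pM$. Every finite-dimensional $\mathbb F_pG$-module has a filtration with trivial quotients, so $h(\bar M\otimes\bar M^*)=0$. But the trace splits off $\mathbb F_p$ from $\bar M\otimes\bar M^*$, and $h(\mathbb F_p)\neq0$.

**Step 4: the $E_2$-term.** By Lucas's theorem, $\binom{2p-2}{j}$ is prime to $p$ for $0\le j\le2p-2$, except when $j=p-1$. So $r(\Lambda^jL^\vee)\ge1$ for $2p-2$ values of $j$. For three of these, namely $j=0$, $1$ and $2p-2$, Steps 1 and 2 give $r\ge2$. (The top exterior power is trivial because $|G|$ is odd.) Therefore
$$\sum_jr(\Lambda^jL^\vee)\ge2p+1. \tag{7}$$

**Step 5: the abutment.** We have $H^*(\Gamma,\mathbb Z)=H_G^*(T,\mathbb Z)$, where $T=\operatorname{Hom}(L^\vee,\mathbb R/\mathbb Z)$. The coinvariants of $L^\vee$ are
$$L^\vee/(\pi A_1\oplus\pi A_2)=\mathbb Z/p,$$
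so $T^G$ consists of $p$ points. The torus $T$ is obtained from $T^G$ by attaching finitely many equivariant cells with proper stabilizers. By Step 1, these cells contribute nothing after localization. Hence the localization of $H^*(\Gamma,\mathbb Z)$ has dimension $p\cdot r(\mathbb Z)=2p$.

If the spectral sequence collapsed, $H^*(\Gamma,\mathbb Z)$ would have a finite filtration by $\mathbb Z[\xi_1,\xi_2]$-modules whose quotients are the rows $H^*(G,\Lambda^jL^\vee)$. By (7), its localization would then have dimension at least $2p+1$. So the spectral sequence does not collapse, and $(*_{\mathbb Z})$ fails by Lemma 3.2. ∎
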